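\documentclass[10pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Projected Markov measures:\\ the Gibbs property from $2\times2$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes and Ugalde found conditions under which merging symbols turns a Markov measure into a Gibbs measure with a H\"older continuous potential. We give a short self-contained proof of their theorem. It rests on one algebraic identity, which shows that the largest ratio of determinant to permanent, over the $2\times2$ submatrices of a non-negative matrix, is submultiplicative. No projective metric, contraction theorem or coupling is used.
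\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Take a Markov measure on a topological Markov chain (TMC) and merge some of the symbols. The image measure usually has infinite memory, and one asks whether it is at least a Bowen-Gibbs measure (BGM). The same question is met for the output of a deterministic channel, for a hidden Markov process, and for a spin chain after a single-site renormalization.

Harris \cite{harris} proved exponential loss of memory when all transitions are allowed. Chazottes and Ugalde \cite{CU} obtained the Gibbs property in the presence of forbidden transitions, under two combinatorial hypotheses. Their theorem, later extended by Yoo \cite{yoo} and Piraino \cite{P1,P2}, is the one we reprove.

The difficulty is to control a long product of rectangular non-negative matrices. In \cite{CU}, and in the short proof of \cite{P1}, the product acts on a simplex or a cone equipped with Hilbert's projective metric, and the decisive estimate is imported from Birkhoff's contraction theorem \cite{birkhoff}. The other classical method conditions on the observed symbols. This turns the product into a non-homogeneous Markov chain, for which one proves a uniform minorization and then runs Doeblin's argument (see \cite{BP,CN} and the survey \cite{V}).

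We compare the $2\times2$ determinants of the product with the corresponding permanents. The two obey the same multiplication rule, so the triangle inequality suffices to multiply the bounds for the factors. The difference between two consecutive approximations of the potential is read off from one such determinant and permanent. There is no metric or auxiliary chain to construct, no vector to normalize, and zero entries need no separate treatment.

\topic{Description of the paper.}
Section \ref{setup} fixes the notation and Section \ref{result} states the theorem. The proof is in Section \ref{proof}. Section \ref{examples} contains examples, and Section \ref{remarks} discusses the closest earlier work. Two routine lemmas and a proposition are proved in Section \ref{lemmas}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up and candidate for the induced potential}\label{setup}

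\subsection{Set-up}

The setting is that of \cite{CU}. Let $A$ be a finite alphabet and $M$ a primitive $0$--$1$ matrix indexed by $A$. The TMC $A_M$ consists of the sequences $\ba=\ba(0)\ba(1)\cdots$ with $M(\ba(i),\ba(i+1))=1$ for all $i$. We write $\sigma$ for the shift, $\ba(i:j)$ for the block $\ba(i)\cdots\ba(j)$, and $[w]$ for the cylinder of sequences beginning with the block $w$.

Let $\mu$ be a $\sigma$-invariant $1$-step Markov measure with support $A_M$. It is ergodic because $M$ is primitive. Put $\mm(a,a'):=\mu[aa']/\mu[a']$. This number is positive exactly when $M(a,a')=1$, and
\begin{equation}\label{markov}
\mu[a_0\cdots a_n]=\mm(a_0,a_1)\cdots\mm(a_{n-1},a_n)\,\mu[a_n].
\end{equation}

Let $\pi$ map $A$ onto an alphabet $B$, and let it act on sequences letter by letter. Set
\[
B_\pi:=\pi(A_M),\qquad \nu:=\mu\circ\pi^{-1},\qquad E_b:=\pi^{-1}(b)\subset A .
\]
A block $w$ over $B$ is \emph{admissible} if it occurs in $B_\pi$, or equivalently if $\nu[w]>0$. Let $\mm_{bb'}$ be the $E_b\times E_{b'}$ submatrix of $\mm$, and let $\mu_b$ be the column vector $(\mu[a])_{a\in E_b}$. Put
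\[
\mm_{b_0\cdots b_n}:=\mm_{b_0b_1}\mm_{b_1b_2}\cdots\mm_{b_{n-1}b_n},
\]
the product being the identity when $n=0$. Summing \eqref{markov} over the preimages of a block gives
\begin{equation}\label{product}
\nu[b_0\cdots b_n]=\one^{\dag}\,\mm_{b_0\cdots b_n}\,\mu_{b_n},
\end{equation}
where $\one^\dag$ is a row of ones.

\topic{Bowen-Gibbs measures.}
For $\psi:B_\pi\to\mathbb R$, let $\var_n\psi$ be the supremum of $|\psi(\bb)-\psi(\bb')|$ over the pairs with $\bb(0:n)=\bb'(0:n)$. H\"older continuity, for the metric of \cite{CU} or any of the usual ones, means that $\var_n\psi=O(\theta^n)$ for some $\theta<1$. An invariant probability measure $\nu'$ is a BGM for such a $\psi$ \cite{bowen} if there is a constant $K$ with
\begin{equation}\label{BGI}
e^{-K}\le\frac{\nu'[\bb(0:n)]}{\exp\big(\sum_{j=0}^n\psi(\sigma^j\bb)\big)}\le e^{K}
\qquad\text{for all }\bb\in B_\pi,\ n\ge0 .
\end{equation}

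\subsection{The candidate potential}

For $\bb\in B_\pi$ define
\[
\psi_0(\bb):=\log\nu[\bb(0)],\qquad
\psi_n(\bb):=\log\frac{\nu[\bb(0:n)]}{\nu[\bb(1:n)]}\quad(n\ge1).
\]
Each $\psi_n$ is real-valued and depends only on $\bb(0:n)$, so it is bounded. The candidate for the potential of $\nu$ is
\begin{equation}\label{limit}
\psi:=\lim_{n\to\infty}\psi_n .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main result: the theorem of Chazottes and Ugalde}\label{result}

A matrix is called \emph{positive} when all its entries are strictly positive.

\begin{main}[\cite{CU}]
Assume the following.
\begin{itemize}
\item[{\bf(H1)}] For every admissible block $bb'$, the matrix $\mm_{bb'}$ has no zero row.
\item[{\bf(H2)}] For every periodic point $\bb\in B_\pi$ of period $p\le\#B$, the matrix $\mm_{\bb(0:p)}$ is positive.
\end{itemize}
Then $B_\pi$ is a primitive TMC. The limit \eqref{limit} exists at every point of $B_\pi$, and there are $C>0$ and $\theta\in(0,1)$ such that
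\begin{equation}\label{rate}
\|\psi-\psi_n\|_\infty\le C\theta^n\qquad\text{for all }n\ge0 .
\end{equation}
The function $\psi$ is H\"older continuous and normalized, that is, $\sum_{\bb'\in\sigma^{-1}\bb}e^{\psi(\bb')}=1$ for all $\bb\in B_\pi$. The measure $\nu$ is the unique BGM for $\psi$.
\end{main}

Hypothesis (H1) is called full row allowability in \cite{CU}. The assumption $\#A>\#B>1$ made there will not be needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{proof}

We attach a number $\kappa$ to every non-negative matrix, bound $\psi_{n+1}-\psi_n$ in terms of it, and then use the hypotheses to make it exponentially small.

\subsection{Determinants against permanents}

\begin{definition}
Let $T$ be a non-negative rectangular matrix. Define matrices $T^+$ and $T^-$, indexed by ordered pairs of rows and ordered pairs of columns of $T$ (repetitions allowed), by
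\[
T^{\pm}(ij,kl):=T_{ik}T_{jl}\pm T_{il}T_{jk}.
\]
Let $\kappa(T)$ be the least $c\ge0$ such that $|T^-|\le c\,T^+$. Here and below, absolute values and inequalities of matrices are taken entry by entry.
\end{definition}

For $x,y\ge0$ we have $|x-y|\le x+y$, strictly if $x,y>0$. Hence
\begin{equation}\label{trivial}
\kappa(T)\le1\ \text{ always},\qquad \kappa(T)<1\ \text{ if $T$ is positive}.
\end{equation}

\begin{lemma}\label{key}
If $S$ and $T$ are non-negative and $ST$ is defined, then $\kappa(ST)\le\kappa(S)\,\kappa(T)$.
\end{lemma}

\begin{proof}
Multiplying out, with the same sign throughout, we find
\[
\sum_{p,q}(S_{ip}S_{jq}\pm S_{iq}S_{jp})(T_{pk}T_{ql}\pm T_{pl}T_{qk})
=2\big((ST)_{ik}(ST)_{jl}\pm(ST)_{il}(ST)_{jk}\big).
\]
In other words, $S^\pm T^\pm=2(ST)^\pm$. Therefore
\[
2\,|(ST)^-|\le|S^-|\,|T^-|\le\kappa(S)\kappa(T)\,S^+T^+=2\,\kappa(S)\kappa(T)\,(ST)^+ .\qedhere
\]
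\end{proof}

\subsection{An estimate valid at every point}

The next statement uses neither (H1) nor (H2).

\begin{theorem}\label{pointwise}
For all $\bb\in B_\pi$ and $n\ge1$,
\[
\tanh\frac{|\psi_{n+1}(\bb)-\psi_n(\bb)|}{2}\le\kappa\big(\mm_{\bb(1:n)}\big).
\]
\end{theorem}

\begin{proof}
Consider the positive matrix
\[
Q:=\begin{pmatrix}\nu[\bb(0:n+1)]&\nu[\bb(0:n)]\\ \nu[\bb(1:n+1)]&\nu[\bb(1:n)]\end{pmatrix}.
\]
With $x=Q_{11}Q_{22}$ and $y=Q_{12}Q_{21}$ we have $\log(x/y)=\psi_{n+1}(\bb)-\psi_n(\bb)$. So the left side of the claimed inequality equals $|x-y|/(x+y)=\kappa(Q)$. By \eqref{product}, $Q$ is a product of three non-negative matrices:
\[
Q=\begin{pmatrix}\one^\dag\mm_{\bb(0:1)}\\ \one^\dag\end{pmatrix}
\ \mm_{\bb(1:n)}\
\Big(\ \mm_{\bb(n:n+1)}\,\mu_{\bb(n+1)}\ \ \Big|\ \ \mu_{\bb(n)}\ \Big).
\]
Lemma \ref{key} and \eqref{trivial} give $\kappa(Q)\le\kappa(\mm_{\bb(1:n)})$.
\end{proof}

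\subsection{End of the proof}\label{end}

We use two routine facts. Versions of both appear in \cite{CU}, and both are proved in Section \ref{lemmas}.

\begin{lemma}\label{tmc}
Under {\rm(H1)}, a sequence belongs to $B_\pi$ as soon as all its $2$-blocks are admissible. Thus $B_\pi$ is a TMC, and it is primitive.
\end{lemma}

\begin{lemma}\label{gibbs}
If $\sum_{n\ge0}\|\psi-\psi_n\|_\infty<\infty$, then $\nu$ satisfies \eqref{BGI}, and no other invariant probability measure on $B_\pi$ does.
\end{lemma}

\begin{proof}[Proof of the main theorem]
Let $L=\#B$ and let $w=b_0\cdots b_L$ be admissible. Some letter occurs twice in $w$. Choose $i<j$ with $b_i=b_j$ and $j-i$ minimal. By Lemma \ref{tmc}, $(b_i\cdots b_{j-1})^\infty$ is a point of $B_\pi$, and its period is $j-i\le\#B$. By (H2), the factor $\mm_{b_i\cdots b_j}$ of $\mm_w$ is positive. Lemma \ref{key} and \eqref{trivial} then give $\kappa(\mm_w)<1$. There are finitely many such $w$, so we can fix $\theta\in(0,1)$ with
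\begin{equation}\label{block}
\kappa(\mm_w)\le\theta^L\qquad\text{for every admissible block $w$ of $L+1$ letters.}
\end{equation}

Let $n>L$, and collect the $n-1$ factors of $\mm_{\bb(1:n)}$ in consecutive groups of $L$. At most $L-1$ factors are left over, so $\kappa(\mm_{\bb(1:n)})\le\theta^{n-L}$ by Lemma \ref{key}. Theorem \ref{pointwise} yields
\[
\|\psi_{n+1}-\psi_n\|_\infty\le\log\frac{1+\theta^{n-L}}{1-\theta^{n-L}}\le\frac{2\,\theta^{n-L}}{1-\theta}.
\]
Summing the geometric series, we see that $\psi$ exists, is bounded, and satisfies \eqref{rate} for $n>L$. Enlarging $C$ takes care of $n\le L$.

Since $\var_n\psi_n=0$, we get $\var_n\psi\le2C\theta^n$, so $\psi$ is H\"older continuous. By Lemma \ref{gibbs}, $\nu$ is its unique BGM. Finally, Lemma \ref{tmc} and the invariance of $\nu$ give $\sum_{\bb'\in\sigma^{-1}\bb}e^{\psi_n(\bb')}=1$ for $n\ge1$, and this identity passes to the limit.
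\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and a weaker hypothesis}\label{examples}

\subsection{Projections of a full shift}

Suppose that the transition matrix $P$ of $\mu$ is positive. We have $\mm(a,a')=\mu[a]P(a,a')/\mu[a']$. Multiplying rows and columns by positive numbers does not change $\kappa$, and passing to a submatrix cannot increase it. Hence $\kappa(\mm_{bb'})\le\kappa(P)<1$, and Theorem \ref{pointwise} gives
\[
\tanh\big(\tfrac12\|\psi_{n+1}-\psi_n\|_\infty\big)\le\kappa(P)^{n-1}\qquad(n\ge2).
\]
This is the exponential loss of memory found by Harris, with an explicit bound that does not depend on $\pi$.

\subsection{Rectangular supports}

Following Kaijser \cite{kaijser}, call a non-negative matrix \emph{subrectangular} if the positions of its non-zero entries form a product set $I\times J$. Our proof gives the following at no extra cost.

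\begin{proposition}\label{rect}
Suppose that, for some $L\ge1$, the matrix $\mm_w$ is subrectangular for every admissible block $w$ of $L+1$ letters. Then $\psi$ exists, satisfies \eqref{rate} and is H\"older continuous, and $\nu$ is its unique BGM.
\end{proposition}

The hypothesis is a finite-block form of fibre mixing, and the result is due to Yoo \cite{yoo}; see also \cite{P2}.

As an illustration, take the five-symbol graph of \cite[Section 5.1, arXiv version]{CU}. Its arrows go from each of $1,5$ to each of $2,3,4$, from each of $2,4$ to each of $1,5$, and from $3$ to $4$. The fibres are $E_x=\{1,5\}$, $E_y=\{2,4\}$ and $E_z=\{3\}$, and the admissible $2$-blocks are $xy$, $yx$, $xz$ and $zy$. The first three have positive matrices, and $\mm_{zy}$ has a single row. So Proposition \ref{rect} applies with $L=1$. It does so although (H2) fails at the point $(yxz)^\infty$, the column of $\mm_{yxzy}$ indexed by $2$ being zero.

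%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{remarks}

\noindent{\bf What is borrowed.}
Formula \eqref{product}, the candidate \eqref{limit}, the use of a repeated letter to find a positive factor, and the substance of Lemmas \ref{tmc} and \ref{gibbs} come from \cite{CU}. Piraino \cite{P1} already writes the difference of two approximations of $\psi$ as the logarithm of a cross ratio, which he then bounds by a Hilbert distance. The identity in Lemma \ref{key} is the Cauchy--Binet formula in order two, together with its symmetric companion. Our contribution is to use the pair of them in place of the whole contraction argument.

\topic{Related work on matrix products.}
Cross ratios are a classical way to study products of non-negative matrices; see Hajnal \cite{hajnal} and \cite[Chapter 3]{seneta}. The growth of $2\times2$ minors also underlies the description of loss of memory by the gap between the first two Lyapunov exponents \cite{AZ,CL}. The closest recent work is that of Kritchevski \cite{krit}, who derives the submultiplicativity of Birkhoff's coefficient, and then Birkhoff's formula, by elementary means. Lemma \ref{key} is not sharp in the way these results are, and in exchange it involves no extremal problem. We know of no earlier source for its proof, but we claim no priority for so simple an inequality.

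\topic{Comparison with Birkhoff's coefficient.}
Let $T$ be positive, with smallest cross ratio $\Phi=\min T_{ik}T_{jl}/(T_{il}T_{jk})$. Birkhoff's coefficient is $\tau=(1-\sqrt\Phi)/(1+\sqrt\Phi)$, while
\[
\kappa=\frac{1-\Phi}{1+\Phi}=\frac{2\tau}{1+\tau^2},\qquad\text{so that}\qquad\tau\le\kappa\le2\tau .
\]
Thus $\kappa$ loses at most a factor $2$ on each group of $L$ matrices, that is, a factor $2^{1/L}$ in $\theta$. The proof works with any $L\ge\#B$, so this loss can be made as small as one wishes.

\topic{Limits of the method.}
Theorem \ref{pointwise} says nothing at a point where no $\mm_{\bb(1:n)}$ is subrectangular. Fibre mixing is not necessary for $\nu$ to have a continuous potential: Berghout and Verbitskiy \cite{BV} give a strictly weaker sufficient condition. We have also considered only Markov measures $\mu$, whereas \cite{P1,P2} treat potentials of infinite range.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
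\section{Proofs of the auxiliary statements}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{tmc}]
Suppose that all $2$-blocks of $\bb$ are admissible. Pick any $\ba(0)\in E_{\bb(0)}$. Given $\ba(i)\in E_{\bb(i)}$, hypothesis (H1) provides $\ba(i+1)\in E_{\bb(i+1)}$ with $M(\ba(i),\ba(i+1))=1$. Then $\ba\in A_M$ and $\pi\ba=\bb$. If $M^m$ is positive, projecting paths shows that any two letters of $B$ are joined by a path of length $m$, which is primitivity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gibbs}]
By telescoping, $\log\nu[\bb(0:n)]=\sum_{j=0}^n\psi_{n-j}(\sigma^j\bb)$. Hence $\nu$ satisfies \eqref{BGI} with $K=\sum_{m\ge0}\|\psi-\psi_m\|_\infty$.

Let $\nu'$ be an invariant probability measure satisfying \eqref{BGI} with a constant $K'$. Then $\nu'\le e^{K+K'}\nu$ on cylinders, and hence on all Borel sets. The measure $\nu$ is ergodic, being a factor of $\mu$. So the frequency of visits to a cylinder $Z$ equals $\nu(Z)$ at $\nu$-almost every point, and therefore at $\nu'$-almost every point. Integrating against $\nu'$ gives $\nu'(Z)=\nu(Z)$.
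\end{proof}

\begin{proof}[Proof of Proposition \ref{rect}]
Let $T$ have support $I\times J$. The products $T_{ik}T_{jl}$ and $T_{il}T_{jk}$ are both positive if $i,j\in I$ and $k,l\in J$, and both zero otherwise. Hence $\kappa(T)<1$, and \eqref{block} holds for some $\theta\in(0,1)$. In Section \ref{end}, the estimate \eqref{rate}, the H\"older continuity of $\psi$ and the statement about $\nu$ were deduced from \eqref{block} alone.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
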